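\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\pcb}{\textsc{popular-common-base}}

\title{Popular Common Bases with Arbitrary Comparison Margins\\
in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted or aggregated votes lead agents to compare their options by numerical
margins. Cs\'aji gave a pseudo-polynomial algorithm for finding a popular common
base of a partition matroid and an arbitrary matroid when the margins are
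integral and skew-symmetric. We give a strongly polynomial algorithm for all
rational margins, and we weaken skew-symmetry to the inequality
$w(e,f)+w(f,e)\le0$, which also covers uncertain preferences. The main step is a
rigidity lemma: one fractional solution determines every dual certificate, up to
one shift on each block of a partition. The shifts are then found with the
recent polynomial algorithm for fixed points of $\ell_\infty$-nonexpansive maps.

A tool of this strength is necessary, since mean-payoff games reduce to popular
perfect matchings with weighted voters and strict preferences. The problem
becomes NP-complete if any one pair of margins with positive sum is allowed, and
also if popularity is required in two profiles at once.
\end{abstract}

\section{Introduction}

When houses, jobs or delegates are assigned to agents, it is natural to ask for
an outcome that no alternative would beat in a vote. Such an outcome is called
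\emph{popular}~\cite{Gar}. In one-sided markets there may be none, and the basic
algorithmic task is to find one or to report that none exists~\cite{AIKM}.
Kavitha, Makino, Schlotter and Yokoi~\cite{KMSY} solved this task in a general
setting, in which each agent receives one element and the chosen elements must
form a base of a matroid. Perfect matchings and arborescences are examples.

Votes need not all have the same size. An agent may carry a weight, or her vote
may be a sum over several scenarios. Both cases are described by a \emph{margin}
$w(e,f)$, the amount by which she favors option $e$ over option $f$.
Cs\'aji~\cite{Cs} introduced this model and extended the level algorithm
of~\cite{KMSY} to it. For $r$ agents with integral skew-symmetric margins of
absolute value at most $W$, his algorithm makes $O(r(r+1)W)$ calls to weighted
matroid intersection. This bound is exponential in the encoding length of the
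margins. We remove the dependence on $W$ altogether, and we determine how far
skew-symmetry can be relaxed.

\subsection{Contributions and main results}

Call the margins \emph{subskew} if $w(e,f)+w(f,e)\le0$ for all options $e,f$ of
the same agent.

\begin{enumerate}[leftmargin=*,label=\textnormal{(\roman*)}]
\item \textbf{A strongly polynomial algorithm.}
For arbitrary rational subskew margins, we find a popular common base, or decide
that none exists, in strongly polynomial time (Theorem~\ref{thm:main}). Elements
can be forced or forbidden, and all popular common bases can be listed with
polynomial delay.

\item \textbf{Weighted, aggregated and uncertain preferences.}
The algorithm handles weighted voters with partial orders, profiles aggregated
with arbitrary weights, and the uncertainty and robust models of~\cite{Cs}, all
under an arbitrary matroid constraint (Corollary~\ref{cor:models}).

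\item \textbf{Mean-payoff games.}
Even popular perfect matchings with weighted voters and strict preferences are
as hard as mean-payoff games (Theorem~\ref{thm:mpg}). Hence every algorithm that
is polynomial in $\log W$ solves these games in polynomial time.

\item \textbf{The boundary of tractability.}
Allowing any one pair of margins with positive sum makes the problem NP-complete
(Theorem~\ref{thm:sharp}). So does asking for popularity in two strict,
unweighted profiles (Theorem~\ref{thm:layers}).
\end{enumerate}

Table~\ref{tab} compares these results with earlier ones.

\begin{table}[H]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Model & Earlier result & This paper, for common bases\\
\midrule
Skew-symmetric margins & Pseudo-polynomial~\cite{Cs} & SP (Thm.~\ref{thm:main})\\
Weighted voters & P for total orders and common independent sets~\cite{IKMT}
 & SP for partial orders (Cor.~\ref{cor:models})\\
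Aggregate & P for unweighted profiles~\cite{Cs}
 & SP for any weights (Cor.~\ref{cor:models})\\
Uncertainty, robust & P for house allocation~\cite{Cs} & SP (Cor.~\ref{cor:models})\\
Multilayer & P for house allocation~\cite{Cs}
 & NP-c for two layers (Thm.~\ref{thm:layers})\\
\bottomrule
\end{tabularx}
\caption{One-sided popularity. P stands for polynomial, SP for strongly
polynomial, and NP-c for NP-complete.}\label{tab}
\end{table}

The algorithm starts from a fractional popular solution and its dual prices. This
solution splits the ground set into blocks. We prove that the prices certifying
any \emph{integral} popular solution differ from the fractional ones by a
constant on each block. Once these constants are fixed, the blocks can choose
their elements independently. What remains is a fixed-point problem for a
monotone map, which we can evaluate by matroid intersection.

For that last problem we use a result from 2026, so far available in preprints
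and stated below as Theorem~\ref{thm:fix}. All other tools are classical. The
resulting polynomial has very large degree, so for small $W$ the level algorithm
remains preferable.

\subsection{Related work}

Abraham et al.~\cite{AIKM} gave the first algorithm for popular house allocation.
Level algorithms were developed for popular perfect matchings by Kavitha et
al.~\cite{KKMSS} and for common bases in~\cite{KMSY}. These algorithms allow
partial orders, with votes of size one. Cs\'aji's theorem~\cite{Cs} is the
closest predecessor of ours, and Lemma~\ref{lem:cert} is a real-valued form of
his chain certificate. Replacing an uncertain vote by its worst case is also an
idea from~\cite{Cs}, where it is used for verification.

Mestre~\cite{Mes} solved house allocation with weighted voters, and Natsui and
Takazawa~\cite{NT} treated a restricted case of weighted popular branchings.
Recently Iwamasa, Kobayashi, Mahara and Takazawa~\cite{IKMT} gave a polynomial
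algorithm for weighted popular common \emph{independent sets} with total orders.
In their model any agent may remain unassigned. Theorem~\ref{thm:mpg} shows that
mean-payoff games appear as soon as all agents must be assigned.

Fractional popular solutions, their existence and their computation by linear
programming are due to Kavitha, Mestre and Nasre~\cite{KMN}. To our knowledge,
the rigidity lemma and the connection to mean-payoff games are new. On the
negative side, McCutchen~\cite{McC} proved that minimizing the unpopularity
factor is NP-hard. This already shows that some hypothesis on the margins is
needed.

Chen, Li and Yannakakis~\cite{CLY} showed that polynomially many queries suffice
to approximate the fixed point of an $\ell_\infty$-contraction. Soleymani and
Farina~\cite{SF} obtained quasi-polynomial time. Polynomial time follows from a
manuscript of OpenAI~\cite{OAI}, as explained by Fearnley~\cite{Fea} and by Lu,
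Xiao and Fang~\cite{LXF}. It yields polynomial algorithms for mean-payoff games,
whose complexity had been open for decades; Comin~\cite{Com} gives explicit
bounds.

\subsection{Paper structure}

Section~\ref{sec:prelim} defines the problem and states the tools we use.
Section~\ref{sec:alg} proves the main theorem and applies it to the preference
models. Section~\ref{sec:hard} contains the three reductions, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Margins and popularity}

Let $A$ be a set of $r\ge1$ agents, and let $E$ be the disjoint union of their
option sets $E_a$. Let $\M$ be a matroid on $E$ of rank $r$, given by an
independence oracle, with rank function $\rho$. A \emph{common base} is a base
$F$ of $\M$ that has exactly one element $F(a)$ in each $E_a$. We assume that a
common base exists, which matroid intersection can test. Sets are identified with
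their incidence vectors, and $p(S)=\sum_{e\in S}p(e)$.

A \emph{margin function} assigns a rational number $w(e,f)$ to every ordered pair
of options of the same agent, including pairs with $e=f$. It is
\emph{skew-symmetric} if always $w(e,f)+w(f,e)=0$, and \emph{subskew} if always
$w(e,f)+w(f,e)\le0$. For $x,y\in\R^E$ put
\[
 \Delta_w(x,y)=\sum_{a\in A}\sum_{e,f\in E_a}x_e\,y_f\,w(e,f).
\]
A common base $F$ is \emph{$w$-popular} if
$\Delta_w(F,F')=\sum_a w(F(a),F'(a))\ge0$ for every common base $F'$, including
$F'=F$.

\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{\pcb}\\
\textbf{Input:} & Option sets $(E_a)_{a\in A}$, a matroid $\M$ of rank $|A|$, and
a margin function $w$.\\
\textbf{Question:} & Does a $w$-popular common base exist?
\end{tabularx}
\medskip

The problem is in NP, because a given $F$ can be tested by one weighted matroid
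intersection. An algorithm is \emph{strongly polynomial} if its numbers of
arithmetic operations and oracle calls are polynomial in $|E|$, and all numbers
it computes have size polynomial in the input size~\cite{GLS}.

In an \emph{assignment instance}, $E$ is the edge set of a bipartite multigraph
between $r$ agents and $r$ \emph{houses}, and $\M$ allows one edge at each house.
The common bases are then the perfect matchings.

\subsection{Matroid polytopes}

Let
\[
 B=\{y\in\R^E: y(E)=r,\ y(S)\le\rho(S)\ \forall S\subseteq E\},\qquad
 P_A=\{y\ge0: y(E_a)=1\ \forall a\in A\}.
\]
Then $B$ is the convex hull of the bases of $\M$, and $P=B\cap P_A$ is the convex
hull of the common bases. A set $S$ is \emph{tight} for $y\in B$ if
$y(S)=\rho(S)$. We use the following standard facts; see~\cite{Sch}.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item Given a rational vector $c$, one can compute in polynomial time a rational
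vector $p$ such that every minimizer of $c$ over $P$ minimizes $p$ over $B$ and
minimizes $c-p$ over $P_A$. This is Frank's weight splitting~\cite{Fr}.
\item A point $y\in B$ minimizes $p$ over $B$ if and only if all sets
$\{e:p(e)\le\theta\}$, $\theta\in\R$, are tight for $y$.
\item The tight sets of $y\in B$ are closed under union and intersection.
Submodular minimization finds the smallest tight set containing a given element,
and solves the separation problem for $B$, in polynomial time.
\item For a chain $\emptyset=S_0\subset\dots\subset S_k=E$, the bases $F$ of $\M$
with $|F\cap S_j|=\rho(S_j)$ for all $j$ are exactly the bases of
$\bigoplus_j(\M|S_j)/S_{j-1}$.
\end{enumerate}

\subsection{Numerical tools}\label{sec:tools}

A \emph{difference system} consists of inequalities $t_i\ge t_j+c$ in $n$
variables. View each inequality as an arc $i\to j$ of weight $c$. The system is
feasible if and only if no cycle has positive weight, where loops count as
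cycles. If it is feasible and all $|c|\le U$, then it has a solution in
$[0,(n-1)U]^n$: let $t_i$ be the largest weight of a possibly empty path starting
at $i$.

\begin{theorem}[Frank and Tardos~\cite{FT}]\label{thm:FT}
Given $w\in\mathbb Q^d$ and a positive integer $N$, one can compute
$\tilde w\in\mathbb Z^d$ with $\|\tilde w\|_\infty\le2^{4d^3}N^{d(d+2)}$ such
that $\tilde w\cdot z$ and $w\cdot z$ have the same sign for every
$z\in\mathbb Z^d$ with $\|z\|_1\le N-1$. The computation uses
$\operatorname{poly}(d,\log N)$ arithmetic operations on numbers of polynomial
size.
\end{theorem}

The next theorem comes from~\cite[Section~6]{OAI}. We state it as
in~\cite[Lemma~4]{LXF}; the version for contractions is~\cite[Theorem~4.1]{Fea}.

\begin{theorem}[\cite{OAI,LXF,Fea}]\label{thm:fix}
Let $g:[-1,1]^n\to[-1,1]^n$ satisfy $\|g(y)-g(z)\|_\infty\le\|y-z\|_\infty$ for
all $y,z$, and let $b$ be a positive integer. Given an oracle that evaluates $g$
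at dyadic points to a requested precision, one can deterministically find a
dyadic point $y$ with $\|g(y)-y\|_\infty\le2^{-b}$ in time polynomial in $n$ and
$b$. This bound includes the lengths of all queries and answers.
\end{theorem}

After an affine change of coordinates, the theorem applies to the cube $[0,R]^n$
with accuracy $\varepsilon$, in time polynomial in $n$, $\log R$ and
$\log(1/\varepsilon)$.

\section{Popular common bases with subskew margins}\label{sec:alg}

\begin{theorem}\label{thm:main}
For subskew margins, \pcb\ can be solved in strongly polynomial time. The
algorithm returns a $w$-popular common base whenever one exists.
\end{theorem}

\subsection{Price certificates}

\begin{lemma}[Certificates]\label{lem:cert}
Suppose that $w(e,e)\le0$ for all $e$. A common base $F$ is $w$-popular if and
only if there is $p\in\R^E$ such that
\begin{enumerate}[label=\textnormal{(C\arabic*)},leftmargin=*]
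\item $F$ minimizes $p$ over $B$, and
\item $p(F(a))+w(F(a),f)\ge p(f)$ for all $a\in A$ and $f\in E_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $p$ and a common base $F'$, sum (C2) over the elements $f=F'(a)$. Together
with (C1), this gives $\Delta_w(F,F')\ge p(F')-p(F)\ge0$.

Conversely, let $F$ be $w$-popular. Since $\Delta_w(F,F)\ge0$, we have
$w(F(a),F(a))=0$ for all $a$. Put $c(f)=w(F(a),f)$ for $f\in E_a$. Then $c(F)=0$,
so $F$ minimizes $c$ over $P$. The vector $p$ from (M1) satisfies (C1). Moreover,
$F(a)$ minimizes $c-p$ on $E_a$, which is (C2).
\end{proof}

We call such a vector $p$ a \emph{certificate} of $F$.

\subsection{Rigidity of the certificates}\label{sec:rigid}

For the rest of Section~\ref{sec:alg}, $w$ is subskew. Define
\[
 s(e,f)=\tfrac12\bigl(w(e,f)-w(f,e)\bigr),\qquad
 Q=\{x\in P:\Delta_s(x,F')\ge0\text{ for every common base }F'\}.
\]
The function $s$ is skew-symmetric and $s\ge w$. Hence $Q$ contains every
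$w$-popular common base. The zero-sum game on common bases with payoff $\Delta_s$
is symmetric, so $Q\ne\emptyset$ by the minimax theorem.

\begin{lemma}[Fractional solution]\label{lem:frac}
In polynomial time one can compute a rational point $x$ in the relative interior
of $Q$, and a rational vector $q$, such that $x$ minimizes $q$ over $B$ and
\begin{equation}\label{eq:q}
 \sum_{f\in E_a}x_f\bigl(q(f)+s(f,e)\bigr)\ge q(e)
 \qquad(a\in A,\ e\in E_a).
\end{equation}
\end{lemma}

\begin{proof}
Each inequality defining $Q$ has polynomial size. We can separate over $Q$ using
(M3) and one weighted matroid intersection. The ellipsoid method therefore finds
a point $x$ in the relative interior of $Q$~\cite[Section~6.5]{GLS}.

Put $c(e)=\sum_{f\in E_a}x_fs(f,e)$ for $e\in E_a$, so that
$c\cdot y=\Delta_s(x,y)$. Skew-symmetry gives $\sum_{e\in E_a}x_ec(e)=0$ for each
$a$. As $x\in Q$, it follows that $x$ minimizes $c$ over $P$. Let $q$ be the
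vector given by (M1). Then $x$ minimizes $q$ over $B$ and $c-q$ over $P_A$. The
latter means that, for $e\in E_a$,
\[
 c(e)-q(e)\ge\sum_{f\in E_a}x_f\bigl(c(f)-q(f)\bigr)=-\sum_{f\in E_a}x_fq(f).
\]
This is \eqref{eq:q}.
\end{proof}

Fix such $x$ and $q$. From now on, tight means tight for $x$.

\paragraph{Cells.}
Write $e\preceq f$ if every tight set containing $f$ also contains $e$. This is a
preorder, and we call its equivalence classes \emph{cells}. By (M3), it can be
computed in polynomial time, and the tight sets are exactly its down-sets. Call
$p\in\R^E$ \emph{monotone} if $e\preceq f$ implies $p(e)\le p(f)$. Then (M2) says
that
\begin{equation}\label{eq:mono}
 x\text{ minimizes }p\text{ over }B\quad\Longleftrightarrow\quad
 p\text{ is monotone}.
\end{equation}
A monotone vector is constant on each cell.

List the cells as $N_1,\dots,N_k$ so that each $S_j=N_1\cup\dots\cup N_j$ is a
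down-set, and let $\N=\bigoplus_j(\M|S_j)/S_{j-1}$. By (M4), the bases of $\N$
are the bases $F$ of $\M$ that satisfy
\begin{equation}\label{eq:count}
 |F\cap N|=x(N)\qquad\text{for every cell }N.
\end{equation}
Call a common base \emph{compatible} if it satisfies \eqref{eq:count}. Compatible
common bases exist: if $x$ is written as a convex combination of common bases,
then each $S_j$ is tight for every base used.

\paragraph{Blocks.}
Let $Z_a=\{e\in E_a:x_e>0\}$. Let $K_1,\dots,K_n$ be the finest partition of $E$
in which every cell and every set $Z_a$ lies within one part. We call these parts
\emph{blocks}. If $x_e=0$, then $E-e$ is tight. In that case $\{e\}$ is both a
cell and a block, and $e$ is a loop of $\N$. Every other block is a union of sets
$Z_a$.

A \emph{local base} of $K_i$ is a base of $\N|K_i$ that has exactly one element
in each $Z_a\subseteq K_i$. If $K_i=\{e\}$ with $x_e=0$, its only local base is
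empty. Since $\N$ is the direct sum of its restrictions to the blocks, \emph{the
compatible common bases are exactly the unions of one local base from each
block}.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $F$ be a $w$-popular common base, and let $p$ be any certificate of $F$. Then
$F$ is compatible, $p$ is monotone, and $p-q$ is constant on every block.
\end{lemma}

\begin{proof}
An inequality that is valid on $Q$ and holds with equality at the relative
interior point $x$ holds with equality on all of $Q$. Since $F\in Q$, we get
$|F\cap S_j|=\rho(S_j)$ for all $j$. Thus $F$ is compatible.

Put $d=p-q$ and $e_a=F(a)$. Average (C2) with the weights $x_f$ and use $s\ge w$.
This gives
\[
 p(e_a)+\sum_{f\in E_a}x_fs(e_a,f)\ge\sum_{f\in E_a}x_fp(f).
\]
Add \eqref{eq:q} for $e=e_a$. The terms involving $s$ cancel, and we obtain
\begin{equation}\label{eq:avg}
 d(e_a)\ge\sum_{f\in E_a}x_fd(f)\qquad(a\in A).
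\end{equation}
Summing over the agents gives $d(F)\ge d\cdot x$. On the other hand,
$p(F)\le p\cdot x$ by (C1), and $q(F)\ge q\cdot x$ by Lemma~\ref{lem:frac}. All
these inequalities are therefore equalities. In particular, \eqref{eq:avg} is an
equality for every $a$, and $x$ minimizes $p$ over $B$.

By \eqref{eq:mono}, both $p$ and $q$ are monotone. So $d$ is constant on each
cell, and hence so is $d^2$. Now \eqref{eq:count} gives
\[
 \sum_{a\in A}d(e_a)^2=\sum_{f\in E}x_fd(f)^2.
\]
Using equality in \eqref{eq:avg} and $x(E_a)=1$, we conclude that
\[
 \sum_{a\in A}\sum_{f\in E_a}x_f\bigl(d(f)-d(e_a)\bigr)^2
 =\sum_{f\in E}x_fd(f)^2-\sum_{a\in A}d(e_a)^2=0.
\]
Thus $d$ is constant on every $Z_a$, as well as on every cell. It is therefore
constant on every block.
\end{proof}

\subsection{A monotone map on the blocks}\label{sec:map}

Multiply $w$ and $q$ by a common denominator, so that both are integral. This
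affects neither popularity nor the lemmas above. Let $\kappa(e)$ be the index of
the block containing $e$. By Lemma~\ref{lem:rigid}, every certificate has the
form
\[
 p_t(e)=q(e)+t_{\kappa(e)}\qquad\text{for some }t\in\R^n.
\]
For a local base $X$ of $K_i$, let $\Sigma_i(X)$ consist of the inequalities
\begin{align}
 t_i&\ge t_{\kappa(f)}+q(f)-q(e)
   &&(e\in K_i,\ f\preceq e),\label{eq:s1}\\
 t_i&\ge t_{\kappa(f)}+q(f)-q(e)-w(e,f)
   &&(a\in A,\ e\in X\cap E_a,\ f\in E_a).\label{eq:s2}
\end{align}
The first family is nonempty, as we may take $f=e$. All constants are integers of
absolute value at most $U=1+2\|q\|_\infty+\|w\|_\infty$. For a compatible common
base $F$, define the difference system
$\Sigma(F)=\bigcup_i\Sigma_i(F\cap K_i)$.

\begin{lemma}[Characterization]\label{lem:char}
A common base $F$ is $w$-popular if and only if it is compatible and $\Sigma(F)$
is feasible.
\end{lemma}

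\begin{proof}
Taken over all blocks, \eqref{eq:s1} says that $p_t$ is monotone, and
\eqref{eq:s2} is condition (C2) for $p_t$. Necessity therefore follows from
Lemmas~\ref{lem:cert} and~\ref{lem:rigid}.

Conversely, let $F$ be compatible and let $t$ solve $\Sigma(F)$. By
\eqref{eq:mono}, $x$ minimizes $p_t$ over $B$. As $p_t$ is constant on cells,
\eqref{eq:count} gives $p_t(F)=p_t\cdot x$. So (C1) holds as well, and $F$ is
$w$-popular.
\end{proof}

Define $T:\R^n\to\R^n$ by
\begin{equation}\label{eq:T}
 T_i(t)=\min_{X\text{ local base of }K_i}\;
 \max\bigl\{t_j+c:\ (t_i\ge t_j+c)\text{ is an inequality of }\Sigma_i(X)\bigr\}.
\end{equation}
The map $T$ preserves the coordinatewise order, and
$T(t+\mu\one)=T(t)+\mu\one$ for $\mu\in\R$. Consequently
$\|T(t)-T(t')\|_\infty\le\|t-t'\|_\infty$.

\begin{lemma}[Evaluation]\label{lem:eval}
For rational $t$, the vector $T(t)$ and minimizing local bases in \eqref{eq:T}
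can be computed in polynomial time.
\end{lemma}

\begin{proof}
The family \eqref{eq:s1} does not depend on $X$. It thus suffices to find a local
base $X$ of $K_i$ that minimizes $\max_{e\in X}h(e)$, where
\[
 h(e)=\max_{f\in E_a}\bigl(p_t(f)-q(e)-w(e,f)\bigr)\qquad(e\in E_a).
\]
For each of the at most $|K_i|$ values $\theta$ of $h$ on $K_i$, one matroid
intersection decides whether $\{e\in K_i:h(e)\le\theta\}$ contains a local base.
The independence oracle of $\N$ is obtained from that of $\M$.
\end{proof}

Put $\varepsilon=1/(4n)$ and $R=nU$. Define $g:[0,R]^n\to[0,R]^n$ by
\[
 g_i(t)=\min\bigl\{R,\ \max\{0,\ T_i(t)-2\varepsilon\}\bigr\}.
\]
This map is also nonexpansive in the $\ell_\infty$-norm.

\begin{lemma}[Rounding]\label{lem:round}
Let $y\in[0,R]^n$ satisfy $\|g(y)-y\|_\infty\le\varepsilon$. Let $F$ be a union
of local bases, one from each block, that attain the minima in $T(y)$. If some
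common base is $w$-popular, then $F$ is $w$-popular.
\end{lemma}

\begin{proof}
Let $F^*$ be $w$-popular. By Lemma~\ref{lem:char} and Section~\ref{sec:tools},
the system $\Sigma(F^*)$ has a solution $t^*\in[0,(n-1)U]^n$. In particular,
$T(t^*)\le t^*$. Let $\mu=\max_i(y_i-t^*_i)$. Since $y\le t^*+\mu\one$, we have
\begin{equation}\label{eq:up}
 T(y)\le t^*+\mu\one.
\end{equation}
Suppose that $\mu>\varepsilon$, and let $i$ attain the maximum. Then
$y_i>\varepsilon$, and $T_i(y)\le y_i$ by \eqref{eq:up}. Hence
$g_i(y)\le\max\{0,y_i-2\varepsilon\}<y_i-\varepsilon$, which contradicts the
choice of $y$.

So $\mu\le\varepsilon$, and \eqref{eq:up} gives $T_i(y)<R$ for all $i$. The
truncation at $R$ is thus inactive, and
\[
 T(y)\le g(y)+2\varepsilon\one\le y+3\varepsilon\one.
\]
By the choice of $F$, every inequality $t_i\ge t_j+c$ of $\Sigma(F)$ satisfies
$c\le y_i-y_j+3\varepsilon$. A simple cycle has at most $n$ arcs, so its weight
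is at most $3n\varepsilon<1$. This weight is an integer, so it is at most $0$.
Therefore $\Sigma(F)$ is feasible. As $F$ is a compatible common base,
Lemma~\ref{lem:char} applies.
\end{proof}

\subsection{The algorithm}

\begin{enumerate}
\item Replace $w$ by the vector $\tilde w$ of Theorem~\ref{thm:FT}, with $N=r+2$.
\item Compute $x$ and $q$ by Lemma~\ref{lem:frac}. Compute the preorder, the
cells and the blocks, and scale $w$ and $q$ to integers.
\item Use Theorem~\ref{thm:fix} to find $y\in[0,R]^n$ with
$\|g(y)-y\|_\infty\le\varepsilon$.
\item Let $F$ be a union of local bases attaining the minima in $T(y)$.
\item Return $F$ if $\Sigma(F)$ is feasible. Otherwise report that there is no
$w$-popular common base.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each expression $\Delta_w(F,F')$ or $w(e,f)+w(f,e)$ is the inner product of $w$
with an integer vector of $\ell_1$-norm at most $r+1$. Step~1 therefore keeps the
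margins subskew and does not change the set of popular common bases. A base
returned in Step~5 is popular by Lemma~\ref{lem:char}. A negative answer is
correct by Lemma~\ref{lem:round}.

Step~1 is strongly polynomial, since $w$ has at most $|E|^2$ entries. After it,
the margins have $\operatorname{poly}(|E|)$ bits. So Step~2 takes
$\operatorname{poly}(|E|)$ time, and $\log R$ is polynomial in $|E|$. By
Theorem~\ref{thm:fix} and Lemma~\ref{lem:eval}, Steps~3 and~4 also take
$\operatorname{poly}(|E|)$ time. Step~5 is a search for a positive cycle.
\end{proof}

\subsection{Weighted, aggregated and uncertain preferences}

\begin{corollary}\label{cor:forced}
For subskew margins, a $w$-popular common base that contains given elements and
avoids other given elements can be found in strongly polynomial time, if one
exists. All $w$-popular common bases can be listed with polynomial delay.
\end{corollary}

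\begin{proof}
To forbid $e$, subtract $1$ from $w(e,e)$. The margins stay subskew. A base $F$
that contains $e$ now has $\Delta_w(F,F)<0$, while $\Delta_w(F,\cdot)$ is
unchanged if $F$ avoids $e$. To force $e\in E_a$, forbid the rest of $E_a$. To
list all solutions, branch on the elements one at a time, and enter only those
branches that contain a solution.
\end{proof}

In the next statement, a \emph{common independent set} is an independent set of
$\M$ with at most one element in each $E_a$. For such sets $\M$ may have any
rank. An unassigned agent holds a null option, whose margins are part of the
input.

\begin{corollary}\label{cor:models}
Let each agent $a$ have a nonempty list $\mathcal W_a$ of skew-symmetric margin
functions on her options. In strongly polynomial time one can find a common base
that is popular for every choice of one function from each list, or decide that
none exists. The same holds for popularity among all common independent sets, and
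among those of maximum size.
\end{corollary}

\begin{proof}
For $e,f\in E_a$, put $w(e,f)=\min_{u\in\mathcal W_a}u(e,f)$. For any
$u\in\mathcal W_a$ we have $w(e,f)+w(f,e)\le u(e,f)+u(f,e)=0$, so $w$ is subskew.
The agents choose their functions independently, so $\Delta_w(F,F')$ is the least
total margin of $F$ over $F'$ under any choice. Now apply Theorem~\ref{thm:main}.

For common independent sets, add the $r$ null options to $E$. Replace $\M$ by the
rank-$r$ truncation of its direct sum with the free matroid on the null options.
For sets of the maximum size $\nu$, use instead the direct sum of the rank-$\nu$
truncation of $\M$ and the uniform matroid of rank $r-\nu$ on the null options.
\end{proof}

A partial order $\succ$ defines $\operatorname{vote}_\succ(e,f)$, which is $1$ if
$e\succ f$, is $-1$ if $f\succ e$, and is $0$ otherwise. A voter of weight
$\lambda$ has margins $\lambda\operatorname{vote}_\succ$. Aggregating profiles
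with weights $\lambda_i$ gives $\sum_i\lambda_i\operatorname{vote}_{\succ_i}$. In
the uncertainty model of~\cite{Cs}, $\mathcal W_a$ consists of the vote functions
of the possible orders of $a$.

In the robust model, each strict list may undergo up to $k$ adjacent swaps. The
set $\mathcal W_a$ is then large, but the proof needs only its entrywise minimum.
For $e\ne f$, this minimum is $1$ if $f$ lies more than $k$ places below $e$, and
is $-1$ otherwise.

\section{The limits of tractability}\label{sec:hard}

All reductions in this section produce assignment instances with $w(e,e)=0$. In
such an instance, (C1) says that the matching edge is a cheapest edge at its
house. Lowering the other prices at that house to the same value preserves (C1)
and (C2). Hence, by Lemma~\ref{lem:cert}, a perfect matching $M$ is $w$-popular
if and only if there are house prices $\pi$ such that
\begin{equation}\label{eq:house}
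 \pi(h)+w(e,f)\ge\pi(h')\qquad\text{whenever }e=ah\in M\text{ and }f=ah'\in E.
\end{equation}

\subsection{Mean-payoff games}

The \emph{max-atom problem}~\cite{BNR} asks whether a system of constraints
\[
 t_u\ge\min\{t_{u_0},t_{u_1}\}+c
\]
has a real solution, where the constants $c$ are integers written in binary. (We
have negated the variables of the usual formulation.) It is polynomial-time
equivalent to deciding the winner of a mean-payoff game~\cite{MSS,AM}.

\begin{theorem}\label{thm:mpg}
The max-atom problem reduces in polynomial time to deciding whether a bipartite
graph with strict preferences and positive integer voter weights has a popular
perfect matching. The graph has size linear in the number of variables and
constraints.
\end{theorem}

\begin{proof}
Let $V$ consist of the variables and the constraints. For a constraint $v$ of the
form above, put $c_v=c$, $U_v^0=\{u_0\}$ and $U_v^1=\{u_1\}$. For a variable $v$,
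put $c_v=0$, and let $U_v^0=U_v^1$ be the set of constraints whose left-hand side
is $t_v$. The instance is satisfiable if and only if, for some
$\sigma:V\to\{0,1\}$, the difference system
\begin{equation}\label{eq:atom}
 t_v\ge t_u+c_v\qquad(v\in V,\ u\in U_v^{\sigma(v)})
\end{equation}
is feasible. Let $n=|V|$, $C=1+\max_v|c_v|$ and $\Lambda=3nC$.

For each $v\in V$, create four houses $x_v,y_v,z_v^0,z_v^1$ and four agents
$a_v^i,b_v^i$, where $i\in\{0,1\}$. Their lists and weights are
\[
\begin{array}{lll}
 a_v^i:& x_v\succ[\,y_u:u\in U_v^i\,]\succ z_v^i,&\text{weight }\Lambda,\\[2pt]
 b_v^i:& y_v\succ z_v^i,&\text{weight }\Lambda-c_v,
\end{array}
\]
with the bracket ordered arbitrarily. Call the edges $a_v^iy_u$ \emph{links}. The
other edges form one $8$-cycle for each $v$. So the perfect matchings without
links are the matchings $M_\sigma$ that contain, for each $v$ and $i=\sigma(v)$,
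the edges
\[
 a_v^iz_v^i,\qquad b_v^iy_v,\qquad b_v^{1-i}z_v^{1-i},\qquad a_v^{1-i}x_v.
\]

\emph{A popular perfect matching uses no link.}
Let $M^0$ and $M^1$ be the matchings $M_\sigma$ with $\sigma$ constant. Every
agent has her first choice in one of them and her last choice in the other.
Compare a perfect matching $M$ with both. The two votes of an agent for $M$ sum
to $1$ if $M$ gives her her first choice, to $-1$ if it gives her her last
choice, and to $0$ if she uses a link. If $M$ has $\ell$ links, then it assigns
$2n$ last choices and $2n-\ell$ first choices. Hence
\[
 \Delta_w(M,M^0)+\Delta_w(M,M^1)\le-\ell\Lambda+2nC,
\]
which is negative for $\ell\ge1$.

\emph{$M_\sigma$ is popular if and only if \eqref{eq:atom} is feasible.}
On the cycle of $v$, with $i=\sigma(v)$, condition \eqref{eq:house} reads
\begin{align*}
 \pi(z_v^i)-\Lambda&\ge\pi(x_v),&
 \pi(y_v)+\Lambda-c_v&\ge\pi(z_v^i),\\
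 \pi(z_v^{1-i})-\Lambda+c_v&\ge\pi(y_v),&
 \pi(x_v)+\Lambda&\ge\pi(z_v^{1-i}).
\end{align*}
These four inequalities sum to $0\ge0$, so they hold if and only if all are
equalities. Writing $t_v=\pi(y_v)$, this means that $\pi(x_v)=t_v-c_v$ and
$\pi(z_v^0)=\pi(z_v^1)=t_v-c_v+\Lambda$.

The links of $a_v^i$ now give exactly \eqref{eq:atom}. The links of $a_v^{1-i}$
give $t_v-c_v+\Lambda\ge t_u$. If \eqref{eq:atom} is feasible, it has a solution
in $[0,(n-1)C]^V$, and this solution satisfies the latter inequalities too.
\end{proof}

\begin{remark}
The same hardness holds in the aggregated house allocation model of~\cite{Cs},
where agents may stay unmatched, once lists have multiplicities written in
binary. Let $\lambda_a$ be the weights above, and let
$\Gamma=1+\sum_a\lambda_a$. Give agent $a$ her list with multiplicity
$\Gamma+\lambda_a$ and its reverse with multiplicity $\Gamma-\lambda_a$. Margins
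between houses are doubled, and every house beats being unmatched by $2\Gamma$.
So every perfect matching defeats every other matching that is not perfect, and
the popular matchings are the same as before.
\end{remark}

\subsection{Margins that are not subskew}

\begin{theorem}\label{thm:sharp}
Fix rationals $\alpha,\beta$ with $\alpha+\beta>0$. Then \pcb\ is NP-complete on
assignment instances in which each agent either has skew-symmetric margins, or
has just two options $e,f$ with $w(e,f)=\alpha$, $w(f,e)=\beta$ and
$w(e,e)=w(f,f)=0$.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-sat}, first for $\alpha=\beta=1$. Agents have
\emph{ordinary edges} and \emph{links}. A link from $a$ to a house $h'$ specifies
a \emph{demand} $c(e)$ for each ordinary edge $e$ of $a$. It consists of three
parallel edges $f_1,f_2,f_3$ from $a$ to $h'$, with
\[
 w(f_1,f_2)=w(f_2,f_3)=w(f_3,f_1)=1,\qquad w(e,f_k)=-c(e),
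\]
and with the opposite values on the reversed pairs. Margins that we do not
specify are $0$. No popular matching uses a link, because each of its edges loses
to a parallel one. If $a$ holds the ordinary edge $e=ah$, then the link
contributes the inequality $\pi(h)\ge\pi(h')+c(e)$ to \eqref{eq:house}.

Create a house $o$, a house $h_\ell$ for each literal $\ell$, and a house $h_C$
for each clause $C$. The agents are as follows.
\begin{itemize}
\item For each variable $v$, agents $a_v$ and $b_v$ have ordinary edges to $h_v$
and $h_{\bar v}$. Agent $b_v$ has margin $1$ in both directions. Agent $a_v$ has
a link to $o$, with demand $1$ for both of her ordinary edges.
\item For each clause $C=\ell_1\vee\ell_2\vee\ell_3$, agent $a_C$ has three
parallel ordinary edges $e_1,e_2,e_3$ to $h_C$. For each $k$ she has a link to
$h_{\ell_k}$, with demand $0$ for $e_k$ and $-1$ for the other two.
\item Agent $a_o$ has one ordinary edge, to $o$, and a link of demand $0$ to each
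$h_C$.
\end{itemize}

Let $M$ be popular, with prices $\pi$. Declare a literal of $v$ true if $b_v$
holds its house. The house of a false literal is held by $a_v$, so its price is
at least $\pi(o)+1$. If $a_C$ holds $e_k$, then
$\pi(o)\ge\pi(h_C)\ge\pi(h_{\ell_k})$. Hence $\ell_k$ is true, and the formula is
satisfied.

Conversely, take a satisfying assignment. Give $b_v$ the house of the true
literal of $v$, and give $a_v$ the other one. Give $a_C$ an edge $e_k$ with
$\ell_k$ true, and give $o$ to $a_o$. Then \eqref{eq:house} holds with price $1$
on the houses of false literals and price $0$ elsewhere.

For general $\alpha$ and $\beta$, first multiply all margins by
$(\alpha+\beta)/2$. Then add $\phi(h')-\phi(h)$ to each margin $w(ah,ah')$, where
$\phi=(\alpha-\beta)/2$ on the houses $h_{\bar v}$ and $\phi=0$ elsewhere. The
added terms cancel in any comparison of two perfect matchings, and they preserve
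skew-symmetry. The margins of $b_v$ become $\alpha$ and $\beta$.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:sharp} give a dichotomy. Consider
a class of single-agent margin functions with zero diagonal that contains the
skew-symmetric ones and is closed under deleting options. If all its members are
subskew, the problem is strongly polynomial for this class. Otherwise it is
NP-hard.

\subsection{Multilayer preferences}

In the multilayer model, complete profiles are listed, and a solution must be
popular in each. Unlike in Corollary~\ref{cor:models}, the agents' lists do not
vary independently.

\begin{theorem}\label{thm:layers}
It is NP-complete to decide whether a bipartite graph has a perfect matching that
is popular among perfect matchings in each of two strict, unweighted profiles.
\end{theorem}

\begin{proof}
Membership in NP follows by testing each profile. We reduce from
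\textsc{monotone 3-sat}~\cite{GJ}. Each clause has three literals, possibly
repeated, which are all positive (\emph{sign} $1$) or all negative (sign $0$).
The two profiles are indexed by $j\in\{0,1\}$.

Take a node $o$, a node for each variable, and two nodes $C,C'$ for each clause.
Each node $v$ has houses $x_v,z_v$ and agents $a_v^0,a_v^1$, who prefer $x_v$ to
$z_v$ in both profiles. A \emph{link} to a node $u$ is an edge from one of these
agents to $x_u$. In a given profile it is \emph{high}, \emph{middle} or
\emph{low}, according to whether she ranks it above, between or below $x_v$ and
$z_v$. Links of the same type are ordered arbitrarily. The links are as follows.
\begin{itemize}
\item Both agents of $o$ are linked to every clause node $C$. In profile $j$,
these links are middle if $C$ has sign $j$, and low otherwise.
\item For a clause on the variables $v_1,v_2,v_3$, the agents
$a_C^0,a_C^1,a_{C'}^0,a_{C'}^1$ are linked to $v_1,C',v_2,v_3$, respectively.
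These links are middle in both profiles.
\item Both agents of a variable $v$ are linked to $o$. In profile $j$, the link
of $a_v^j$ is high and the other is middle.
\end{itemize}
View the links as arcs between nodes. Every simple cycle has the form
$o\to C\to v\to o$ or $o\to C\to C'\to v\to o$. It thus has at least three arcs,
of which at most one is high.

For a $0$--$1$ function $\sigma$ on the nodes, let $M_\sigma$ give $z_v$ to
$a_v^{\sigma(v)}$ and $x_v$ to the other agent of $v$. These are the perfect
matchings without links. Let $M^0$ and $M^1$ be the two with $\sigma$ constant.

Suppose that a perfect matching $M$ has $\ell\ge1$ links, and fix either profile.
Equally many links of $M$ enter and leave each node, so they decompose into
cycles. Hence at most $\ell/3$ of them are high. Compare $M$ with $M^0$ and
$M^1$. The two votes of an agent of $v$ sum to $1$ if she holds $x_v$, and to
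$-1$ if she holds $z_v$. They sum to $2$ on a high link, and to at most $0$ on
any other link. Links use only $x$-houses, so the total is at most
$-\ell+2\ell/3<0$. Therefore $M$ is not popular.

For $M_\sigma$, condition \eqref{eq:house} inside node $v$ says that
$\pi(z_v)=\pi(x_v)+1$. A link from an agent of $v$ to $u$ then requires
$\pi(x_v)\ge\pi(x_u)+c$, where $c$ is given by the following table.
\[
\begin{array}{l|rrr}
 &\text{high}&\text{middle}&\text{low}\\\hline
 \text{the agent holds }x_v&1&-1&-1\\
 \text{the agent holds }z_v&0&0&-2
\end{array}
\]
So $M_\sigma$ is popular in profile $j$ if and only if no cycle of links has
positive weight.

The heavier arc $o\to C$ has weight $0$ if $C$ has sign $j$, and $-1$ otherwise.
The heavier arc $v\to o$ has weight $0$ if $\sigma(v)=j$, and $1$ otherwise.
Exactly one of the three paths from $C$ to its variables has weight $0$, and the
other two are negative. Say that $C$ \emph{selects} the end of this path. A
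suitable choice of $\sigma(C)$ and $\sigma(C')$ selects any of the three
variables.

Thus profile $j$ has a positive cycle exactly when some clause of sign $j$
selects a variable $v$ with $\sigma(v)\ne j$. Reading $\sigma(v)$ as the truth
value of $v$, we see that some $M_\sigma$ is popular in both profiles if and only
if the formula is satisfiable.
\end{proof}

\section{Conclusions}\label{sec:concl}

The size of the margins does not affect the tractability of popular common bases.
The problem is strongly polynomial whenever $w(e,f)+w(f,e)\le0$, and no pair of
margins violating this inequality can be added unless $\mathrm P=\mathrm{NP}$. Of
the four models of preference variation in~\cite{Cs}, three remain tractable
under an arbitrary matroid constraint. The multilayer model is hard already for
perfect matchings.

The degree of our polynomial is large, and we have not tried to optimize it. By
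Theorem~\ref{thm:mpg}, an algorithm of small degree would give one for the
max-atom problem. It would be interesting to have a direct reduction in the other
direction, so that faster algorithms for mean-payoff games carry over to popular
common bases.

\end{document}
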